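\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem*{notation}{Notation}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\begin{document}
\title{A short proof that $JF_{X}(\Omega)$ does not contain $\ell_{1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Argyros, Manoussakis and Petrakis proved that the function space
$JF_{X}(\Omega)$ contains no copy of $\ell_{1}$ whenever $\Omega$ is a
bounded open subset of $\R^{d}$ and $X$ is reflexive with a
$1$-symmetric basis. We derive this theorem from two short lemmas, one
proved by averaging over signs and the other by Mazur's theorem. No
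subsequence is selected and the dual of $JF_{X}(\Omega)$ is not used.
\end{abstract}
\maketitle

\section*{Introduction.}
A separable Banach space may have a non-separable dual without
containing $\ell_{1}$. The first examples were the tree space $JT$ of
R.C.~James \cite{J} and the function space $JF$ of J.~Lindenstrauss
and C.~Stegall \cite{LS}. S.A.~Argyros, A.~Manoussakis and M.~Petrakis
\cite{AMP} placed $JF$ in the following class.

Let $\Omega$ be a bounded open subset of $\R^{d}$ and let $X$ be a
reflexive real Banach space with a normalized $1$-symmetric basis
$(e_{j})_{j}$. By a \emph{box} we always mean a non-empty set
$\prod_{i=1}^{d}(a_{i},b_{i})$ contained in $\Omega$. For
$f\in L^{1}(\Omega)$ put
$$
\Vert f\Vert=\sup\Bigl\{\Bigl\Vert\sum_{j=1}^{m}
\Bigl(\int_{T_{j}}f\Bigr)e_{j}\Bigr\Vert_{X}:\ m\in\N,\
T_{1},\ldots,T_{m}\ \text{pairwise disjoint boxes}\Bigr\}.
$$
The completion of $L^{1}(\Omega)$ in this norm is $JF_{X}(\Omega)$. The
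choice $\Omega=(0,1)$, $X=\ell_{2}$ gives $JF$. Our purpose is to give
a simpler proof of the main result of \cite{AMP}.

\begin{theoremA}
For all such $\Omega$ and $X$, no subspace of $JF_{X}(\Omega)$ is
isomorphic to $\ell_{1}$.
\end{theoremA}

The case of $JF$ is in \cite{LS}. S.V.~Kisliakov \cite{K} reproved it,
and treated $X=\ell_{p}$ on the interval, by means of functions of
bounded $p$-variation (see the accounts in \cite{AMP,AAK}). The only
earlier proof of the general statement that we know is that of
\cite{AMP}, which has two parts. The first determines the weak$^{*}$
closure of a norming set, locates the extreme points of the dual ball
in it, and applies Rainwater's theorem. The second extracts a weakly
Cauchy subsequence by nested diagonalizations over the accuracy, the
direction and the width of thin boxes, keeping track of the faces to
which these boxes converge.

We replace the second part by a statement about finitely many
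functions. Call a box heavy if the \emph{mean} of
$|\int_{T}f_{1}|,\ldots,|\int_{T}f_{n}|$ is large. For functions in the
unit ball, the number of disjoint heavy boxes has a bound independent
of $n$. This sorts all boxes into a bounded number of classes, and a
random choice of signs makes $\frac1n\sum\pm f_{k}$ have a small
integral over every box at once. Since this smallness is uniform, we
never have to take a limit of boxes, and the first part reduces to
Mazur's theorem on a compact set of numerical weights.

Several ingredients have earlier sources. The bound on disjoint boxes
with large integrals, the removal of slabs from a box, and the compact
set of decreasing weights occur in Lemmas 1.7, 1.8 and 1.5 of
\cite{AMP}. Our second lemma also follows from Corollary 1.6 there,
although we prove it directly. Controlling oscillation by a monotone
function is a familiar device in Helly-type selection theorems (see
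\cite{CC}, and \cite{M} for their connection with $\ell_{1}$).
Combining random signs with a finite net is standard in the theory of
empirical processes \cite{D}. The seminorms $p_{w}$ below are versions
of Waterman's $\Lambda$-variation \cite{W}.

Section 1 contains the whole proof. Section 2 discusses the hypotheses
and is not needed for it.

\section{The proof of Theorem A.}
\begin{notation}
For $f\in L^{1}(\Omega)$ we write
$$
\Vert f\Vert_{0}=\sup\Bigl\{\Bigl|\int_{T}f\Bigr|:\ T\ \text{a box}\Bigr\},
$$
so that $\Vert f\Vert_{0}\leq\Vert f\Vert\leq\Vert f\Vert_{L^{1}}$. The
norm of $X$ is unchanged by permutations and sign changes of the
coefficients, and hence is monotone in their absolute values. A basis
of a reflexive space is boundedly complete and shrinking
\cite[Theorem 1.b.5]{LT}, which gives the following two properties.
\begin{enumerate}
\item[(a)] $\Vert e_{1}+\cdots+e_{m}\Vert_{X}\to\infty$ as $m\to\infty$.
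\item[(b)] For each $x^{*}\in X^{*}$, the norm $\rho_{r}(x^{*})$ of the
restriction of $x^{*}$ to the span of $\{e_{j}:j\geq r\}$ tends to $0$
as $r\to\infty$.
\end{enumerate}
\end{notation}

\begin{lemma}\label{signs}
For every $\e>0$ there is $n\in\N$ with the following property. If
$f_{1},\ldots,f_{n}\in L^{1}(\Omega)$ and $\Vert f_{k}\Vert\leq1$ for
all $k$, then for some $\theta\in\{-1,1\}^{n}$ the function
$g_{\theta}=\frac1n\sum_{k=1}^{n}\theta_{k}f_{k}$ satisfies
$\Vert g_{\theta}\Vert_{0}\leq(4d+1)\e$.
\end{lemma}

\begin{proof}
By (a), choose $m$ with $\e\Vert e_{1}+\cdots+e_{m}\Vert_{X}>1$, and
then $n$ with $m^{2d}\leq\e\sqrt{n}$. Given $f_{1},\ldots,f_{n}$, call a
box $T$ \emph{heavy} if $\frac1n\sum_{k}|\int_{T}f_{k}|>\e$. There are no
$m$ pairwise disjoint heavy boxes $T_{1},\ldots,T_{m}$, for they would
give
$$
\e\Bigl\Vert\sum_{j=1}^{m}e_{j}\Bigr\Vert_{X}\leq
\frac1n\sum_{k=1}^{n}\Bigl\Vert\sum_{j=1}^{m}
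\Bigl|\int_{T_{j}}f_{k}\Bigr|\,e_{j}\Bigr\Vert_{X}\leq1 .
$$
For a half-space $H$, let $N(H)\in\{0,\ldots,m-1\}$ be the largest
number of pairwise disjoint heavy boxes contained in $H$. Write each
box $T=\prod_{i}(a_{i},b_{i})$ as $H_{1}\cap\cdots\cap H_{2d}$, where
$H_{2i-1}=\{x_{i}>a_{i}\}$ and $H_{2i}=\{x_{i}<b_{i}\}$, and give it the
\emph{label} $(N(H_{1}),\ldots,N(H_{2d}))$. At most $m^{2d}$ labels
occur.

Suppose that $T$ and $R=H'_{1}\cap\cdots\cap H'_{2d}$ have the same
label. Up to a null set, $T\setminus R$ is the disjoint union of the
sets
$$
P_{i}=(T\cap H'_{1}\cap\cdots\cap H'_{i-1})\setminus\overline{H'_{i}},
\qquad 1\leq i\leq 2d .
$$
If $P_{i}$ is non-empty, it is a box contained in
$H_{i}\setminus H'_{i}$, and then $H'_{i}\subset H_{i}$ because these
half-spaces are translates of each other. This box is not heavy:
otherwise we could add it to any disjoint family of heavy boxes in
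$H'_{i}$ and get $N(H_{i})>N(H'_{i})$. Hence
$|\int_{T\setminus R}g_{\theta}|\leq2d\e$ for every $\theta$. The same
holds for $R\setminus T$, so
$|\int_{T}g_{\theta}-\int_{R}g_{\theta}|\leq4d\e$.

Let $\mathcal{R}$ consist of one box for each label that occurs. We have
shown that, for every $\theta$,
$$
\Vert g_{\theta}\Vert_{0}\leq 4d\e+
\sum_{R\in\mathcal{R}}\Bigl|\int_{R}g_{\theta}\Bigr| .
$$
The mean of $(\int_{R}g_{\theta})^{2}$ over all $\theta$ equals
$n^{-2}\sum_{k}(\int_{R}f_{k})^{2}\leq1/n$. By the Cauchy--Schwarz
inequality, the sum over $\mathcal{R}$ therefore has mean at most
$m^{2d}/\sqrt{n}\leq\e$, and so it is at most $\e$ for some $\theta$.
\end{proof}

\begin{lemma}\label{convex}
Let $(g_{n})_{n}\subset L^{1}(\Omega)$ satisfy $\Vert g_{n}\Vert\leq1$ and
$\Vert g_{n}\Vert_{0}\to0$. Then for every $\delta>0$ some convex
combination $g$ of the $g_{n}$ has $\Vert g\Vert<\delta$.
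\end{lemma}

\begin{proof}
Let $W$ be the set of non-increasing sequences $w\in[0,1]^{\N}$ such that
$\sum_{j}w_{j}|x_{j}|\leq\Vert\sum_{j}x_{j}e_{j}\Vert_{X}$ for all
finitely supported $(x_{j})_{j}$. It is closed, hence compact, in the
product topology. We regard $w\in W$ as the functional
$e_{j}\mapsto w_{j}$ on $X$; then $w_{r}\leq\rho_{r}(w)\to0$ by (b).
Define seminorms on $L^{1}(\Omega)$ by
$$
p_{w}(g)=\sup\Bigl\{\sum_{j=1}^{m}w_{j}\Bigl|\int_{T_{j}}g\Bigr|:\
m\in\N,\ T_{1},\ldots,T_{m}\ \text{pairwise disjoint boxes}\Bigr\}.
$$
For $g\in L^{1}(\Omega)$, $v,w\in W$ and $r\in\N$ we have
\begin{align}
\Vert g\Vert&=\sup_{w\in W}p_{w}(g),\label{e1}\\
p_{w}(g)&\leq r\Vert g\Vert_{0}+\rho_{r}(w)\Vert g\Vert,\label{e2}\\
|p_{v}(g)-p_{w}(g)|&\leq\Vert g\Vert_{L^{1}}\sup_{j}|v_{j}-w_{j}|
\leq\Vert g\Vert_{L^{1}}\bigl(w_{r}+\max_{j\leq r}|v_{j}-w_{j}|\bigr).
\label{e3}
\end{align}
In \eqref{e1}, the inequality $\geq$ is the definition of $W$. For the
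converse, take a norming functional $x^{*}$ for
$\sum_{j\leq m}(\int_{T_{j}}g)e_{j}$. By symmetry, the decreasing
rearrangement of $(|x^{*}(e_{j})|)_{j\leq m}$, followed by zeros,
belongs to $W$, and we reorder the boxes accordingly. For \eqref{e2},
split the sum defining $p_{w}(g)$ into $j<r$ and $j\geq r$. In
\eqref{e3}, the first inequality holds because the boxes are disjoint,
and the second because $v_{j},w_{j}\in[0,\max(v_{r},w_{r})]$ for $j>r$.

The functions $\psi_{n}(w)=p_{w}(g_{n})$ on $W$ are bounded by $1$ by
\eqref{e1}, tend pointwise to $0$ by \eqref{e2}, and are continuous by
\eqref{e3}. The Riesz representation theorem and dominated convergence
show that $\psi_{n}\to0$ weakly in $C(W)$. By Mazur's theorem, some
convex combination $\sum_{n}\lambda_{n}\psi_{n}$ has supremum norm less
than $\delta$. Now \eqref{e1} gives
\[
\Bigl\Vert\sum_{n}\lambda_{n}g_{n}\Bigr\Vert\leq
\sup_{w\in W}\sum_{n}\lambda_{n}p_{w}(g_{n})<\delta .\qedhere
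\]
\end{proof}

\begin{theorem}\label{main}
The space $JF_{X}(\Omega)$ contains no isomorphic copy of $\ell_{1}$.
\end{theorem}

\begin{proof}
Otherwise there are $\delta>0$ and $u_{k}\in JF_{X}(\Omega)$ with
$\Vert u_{k}\Vert<1$ and
$\Vert\sum_{k}c_{k}u_{k}\Vert\geq2\delta\sum_{k}|c_{k}|$ for all finitely
supported $(c_{k})_{k}$. Choose $f_{k}\in L^{1}(\Omega)$ with
$\Vert f_{k}\Vert\leq1$ and $\Vert f_{k}-u_{k}\Vert\leq\delta$. Then
$\Vert\sum_{k}c_{k}f_{k}\Vert\geq\delta\sum_{k}|c_{k}|$.

Apply Lemma~\ref{signs} with $\e=1,\frac12,\frac13,\ldots$ to successive
disjoint blocks of $(f_{k})_{k}$. This produces signed averages $g_{n}$
with $\Vert g_{n}\Vert\leq1$ and $\Vert g_{n}\Vert_{0}\to0$. Every convex
combination of the $g_{n}$ has the form $\sum_{k}c_{k}f_{k}$ with
$\sum_{k}|c_{k}|=1$, and so has norm at least $\delta$. This contradicts
Lemma~\ref{convex}.
\end{proof}

\section{Remarks on the hypotheses.}
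\begin{remark}
Reflexivity entered only through (a) and (b), and neither can be
omitted. On $\Omega=(0,1)$, the space $X=c_{0}$ satisfies (b) and yields
a space isomorphic to $C[0,1]$, while $X=\ell_{1}$ satisfies (a) and
yields $L^{1}(0,1)$. A basis that is symmetric but not $1$-symmetric is
covered by renorming $X$, which replaces $\Vert\cdot\Vert$ by an
equivalent norm.
\end{remark}

The shape of the boxes was used only to split $T\setminus R$ into the
boxes $P_{i}$. Some property of this kind is necessary. Problem 1 of
\cite{AMP} asks whether $\ell_{1}$ is still excluded, for $X=\ell_{2}$
and $d\geq2$, when boxes are replaced by other convex sets, and singles
out Euclidean balls and cubes. For both the answer is negative.

\begin{proposition}
Let $d\geq2$ and $X=\ell_{2}$, and let $|\cdot|$ be a norm on $\R^{d}$. If
boxes are replaced by the open $|\cdot|$-balls contained in $\Omega$, the
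resulting space contains an isomorphic copy of $C[0,1]$, and hence of
$\ell_{1}$.
\end{proposition}

\begin{proof}
After a translation and a dilation we may assume that
$B(0,2)\subset\Omega$. For $\varphi\in C^{1}_{c}(1,2)$, let $f_{\varphi}$ be
the divergence of the Lipschitz vector field
$x\mapsto\varphi(|x|)\,x$. By the divergence theorem,
$|\int_{B}f_{\varphi}|\leq C\Vert\varphi\Vert_{\infty}r^{d-1}$ for every
ball $B$ of radius $r$, where $C$ depends only on $|\cdot|$. For disjoint
balls in $\Omega$, both the radii $r_{j}$ and $\sum_{j}r_{j}^{d}$ are
uniformly bounded. Since $2d-2\geq d$, so is $\sum_{j}r_{j}^{2d-2}$. Thus
$\Vert f_{\varphi}\Vert\leq C'\Vert\varphi\Vert_{\infty}$.

On the other hand, for $1<r<2$ the field equals $\varphi(r)x$ on the
boundary of $B(0,r)$, so
$\int_{B(0,r)}f_{\varphi}=d\,\varphi(r)\operatorname{vol}B(0,r)$. Hence
$\Vert f_{\varphi}\Vert\geq d\operatorname{vol}B(0,1)\,\Vert\varphi\Vert_{\infty}$.
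Therefore $\varphi\mapsto f_{\varphi}$ extends to an isomorphic embedding
of $C_{0}(1,2)$, which contains a copy of $C[0,1]$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AAK} D. Apatsidis, S.A. Argyros and V. Kanellopoulos,
\emph{Hausdorff measures and functions of bounded quadratic variation},
arXiv:0903.2809.
\bibitem{AMP} S.A. Argyros, A. Manoussakis and M. Petrakis,
\emph{Function spaces not containing $\ell_{1}$}, Israel J. Math.
\textbf{135} (2003), 29--81. Statement numbers refer to arXiv:1210.2379.
\bibitem{CC} V.V. Chistyakov and S.A. Chistyakova, \emph{The approximate
variation of univariate uniform space valued functions and pointwise
selection principles}, arXiv:2010.11410.
\bibitem{D} R.M. Dudley, \emph{Uniform Central Limit Theorems},
Cambridge University Press, 1999.
\bibitem{J} R.C. James, \emph{A separable somewhat reflexive Banach space
with nonseparable dual}, Bull. Amer. Math. Soc. \textbf{80} (1974),
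738--743.
\bibitem{K} S.V. Kisliakov, \emph{A remark on the space of functions of
bounded $p$-variation}, Math. Nachr. \textbf{119} (1984).
\bibitem{LS} J. Lindenstrauss and C. Stegall, \emph{Examples of separable
spaces which do not contain $\ell_{1}$ and whose duals are
non-separable}, Studia Math. \textbf{54} (1975), 81--105.
\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach
Spaces I}, Springer, 1977.
\bibitem{M} M. Megrelishvili, \emph{A note on tameness of families having
bounded variation}, arXiv:1412.1515.
\bibitem{W} D. Waterman, \emph{On convergence of Fourier series of
functions of generalized bounded variation}, Studia Math. \textbf{44}
(1972), 107--117.
\end{thebibliography}
\end{document}
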